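\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\d}{\partial}

\title{Anosov Reeb flows on boundaries of plumbings and Stein domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_\Gamma$ be a plumbing of cotangent bundles of closed surfaces along a connected graph $\Gamma$. We prove that the contact structure on $\d X_\Gamma$ has an Anosov Reeb flow if and only if the Tits form of the plumbing takes a negative value. For spheres, this means that $\Gamma$ is neither Dynkin nor extended Dynkin. The proof presents $\d X_\Gamma$ as a Legendrian surgery on the unit cotangent bundle of an orbifold. Applying the same surgery to links which are almost tangent to the cotangent fibres, we realise every finitely presented group as the fundamental group of a Stein domain whose boundary is a hyperbolic $3$-manifold with an Anosov Reeb flow.
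\end{abstract}

\maketitle

\section{Introduction}

In this paper, we ask which Weinstein $4$-manifolds have an Anosov Reeb flow on their boundary. A cooriented contact structure on a closed $3$-manifold is called \emph{Anosov} if the Reeb flow of one of its contact forms is Anosov. The basic example is the unit cotangent bundle of a hyperbolic surface. Many others come from the surgeries of Handel--Thurston \cite{HT} and Goodman \cite{Go}, which Foulon and Hasselblatt \cite{FH} made compatible with contact forms, and from Marty's theorem \cite{Ma} that skew Anosov flows are orbit equivalent to Reeb flows. These results start from a flow. If one starts from a contact structure, it is hard to tell whether it is Anosov (see \cite[Sec. 4]{Ba}). The relation with fillings is also unclear. An Anosov contact structure with orientable invariant bundles is strongly fillable \cite{Mi,El,Ba}, but it need not be Stein fillable \cite{Bo}. To our knowledge, it was not known whether an Anosov contact structure on a hyperbolic manifold can be Stein fillable.

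We solve the recognition problem for the boundaries of all plumbings of cotangent bundles of surfaces. We then show that Stein fillable examples on hyperbolic manifolds exist, with no restriction on the fundamental group of the filling.

To state the results, we fix a model for plumbings. Let $\Gamma$ be a finite connected graph, possibly with loops and multiple edges. Assign to each vertex $v$ a closed connected surface $\Sigma_v$, orientable or not. For each half-edge at $v$, choose a chart $\{q\in\R^2 : |q|\le 2\}\subset\Sigma_v$, with the charts pairwise disjoint, and take a metric on $\Sigma_v$ which is Euclidean in them. Let $\rho$ be a smooth non-increasing function which equals $1/2$ on $[0,1/2]$ and $0$ on $[1,2]$. Define a Liouville form $\lambda$ on $T^*\Sigma_v$ by
\[ \lambda = p\cdot dq - d\big(\rho(|q|)\, q\cdot p\big) \]
over the charts, and as the canonical form elsewhere. The matrix $D(\rho q)$ is symmetric with eigenvalues at most $1/2$, so the Liouville flow expands $|p|$. For $|q|\le 1/2$ we have $\lambda=\frac12(p\cdot dq-q\cdot dp)$, which is preserved by
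\begin{equation}\label{swap} (q,p)\mapsto(q',p')=(p,-q). \end{equation}
The \emph{plumbing} $X_\Gamma$ is obtained from the disk bundles $\{|p|\le 1/10\}$ by making the identification (\ref{swap}) for each edge. The corner is rounded along a curve in the $(|q|,|p|)$-plane transverse to the rays from the origin. The signs of the intersections of the zero sections depend on the charts, and all choices are allowed. We write $(Y_\Gamma,\xi_\Gamma)$ for the contact boundary.

The \emph{Tits form} of the plumbing is
\[ \q_\Gamma(d)=\sum_v \chi(\Sigma_v)\,d_v^2-2\sum_a d_{s(a)}d_{t(a)}, \qquad d_v\in\R, \]
where $s(a)$ and $t(a)$ are the endpoints of the edge $a$. We call the plumbing \emph{wild} if $\q_\Gamma$ takes a negative value. If all the $\Sigma_v$ are spheres, this says that $\Gamma$ is neither a Dynkin nor an extended Dynkin graph.

Our main results are the following.

\begin{thm}\label{mainthm}
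The contact structure $\xi_\Gamma$ is Anosov if and only if the plumbing is wild. If it is not wild, then $Y_\Gamma$ carries no Anosov flow at all.
\end{thm}

\begin{thm}\label{hypthm}
For every finitely presented group $G$, there is a $4$-dimensional Stein domain $W$ with $\pi_1(W)\cong G$ such that $\d W$ is a hyperbolic $3$-manifold and the induced contact structure on $\d W$ is Anosov.
\end{thm}

\begin{rmk}
Both theorems are proved by shearing a Reeb flow along an annulus with Legendrian core. This operation, and the use of an increasing quadratic form to show that the new flow is Anosov, are taken from \cite{FH}. The difficulty is one of sign. Along the conormal lift of a geodesic, the shear which comes from a Weinstein handle works against the shear of the geodesic flow (see Rem.~(\ref{signs})).

In Thm.~(\ref{mainthm}) the geodesics are simple, and we absorb the unfavourable shear by making them short. The resulting flows are of Handel--Thurston type, and it is known from the work of Salmoiraghi \cite{Sa} that surgeries of either sign along a simple closed geodesic give contact Anosov flows. What we add is the identification of these contact manifolds, over orbifolds, with boundaries of plumbings, and the exact criterion which results. In Thm.~(\ref{hypthm}) we use knots whose tangent lines lie in the other pair of quadrants cut out by the stable and unstable directions, where the sign is favourable. Curves of both kinds appear in Tsang's study of Goodman surgery \cite{Ts}.
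\end{rmk}

\begin{rmk}\label{hypersurface}
Let $L$ be a closed immersed Lagrangian surface in a symplectic $4$-manifold, with connected image and transverse double points. A neighbourhood of $L$ is symplectomorphic to a neighbourhood of the zero sections in a plumbing $X_\Gamma$. The complement of the zero sections in $X_\Gamma$ is the negative half of the symplectisation of $Y_\Gamma$. Hence a small multiple of any contact form for $\xi_\Gamma$ is realised on a hypersurface close to $L$. If the plumbing is wild, Thm.~(\ref{mainthm}) shows that $L$ has arbitrarily small neighbourhoods whose boundaries have an Anosov characteristic flow.
\end{rmk}

\begin{example}
Suppose that $\Gamma$ is a star-shaped tree of spheres whose legs have $n_1-1,\ldots,n_k-1$ vertices. Then $Y_\Gamma$ is the unit cotangent bundle of the orbifold $S^2(n_1,\ldots,n_k)$. The plumbing is wild exactly when this orbifold is hyperbolic, and our flow is the geodesic flow.
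\end{example}

\begin{example}
Two Lagrangian tori in $\R^4$ which meet transversely in $k>0$ points have Tits form $-2kd_1d_2$. By Rem.~(\ref{hypersurface}), they are surrounded by a closed hypersurface of $\R^4$ with an Anosov characteristic flow. It is a graph manifold made of two circle bundles over punctured tori, whose fibres do not match. So the flow is neither a geodesic flow nor a suspension.
\end{example}

We also obtain two results on fillings. If the zero sections are oriented and meet positively, then $\xi_\Gamma$ is isotopic to its conjugate, and all its Stein fillings have $c_1=0$ (Prop.~(\ref{conj})). And among the Anosov contact structures obtained by shearing along one simple closed geodesic, we determine which are Stein fillable (Cor.~(\ref{onecurve})). \\

Section \ref{shears} describes the shear, identifies it with a contact surgery, and gives a criterion for the new flow to be Anosov. In Section \ref{plumbings}, we present $Y_\Gamma$ as a surgery on the unit cotangent bundle of an orbifold and prove Thm.~(\ref{mainthm}). Section \ref{hyperbolic} contains the proof of Thm.~(\ref{hypthm}).

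\section{Shears of Reeb flows}\label{shears}

\subsection{A model for Legendrian surgery}

Let $\alpha$ be a contact form on a $3$-manifold $M$. A \emph{flow box} is an embedded set
\[ B=(-2\tau,2\tau)\times\R/\ell\Z\times(-2\delta,2\delta), \qquad \alpha|_B=dt+w\,ds, \]
with coordinates $(t,s,w)$. Its \emph{core} is the Legendrian knot $\{t=w=0\}$, and the Reeb field on $B$ is $\d_t$.

Fix a smooth non-decreasing function $b:\R\to[0,1]$, going from $0$ to $1$, whose derivative is even and supported in $(-1,1)$. For $m\in\Z$, put
\[ H(w)=-m\ell\, b(w/\delta), \qquad T(w)=\int_{-\infty}^w zH'(z)\,dz. \]
Since $zH'(z)$ is odd, $T$ is supported in $(-\delta,\delta)$. Moreover, $|T|\le |m|\ell\delta$. The map
\[ \Phi(t,s,w)=\big(t-T(w),\,s+H(w),\,w\big) \]
preserves $dt+w\,ds$, and it is the identity near $\{|w|\ge\delta\}$.

\begin{definition}
Suppose that $|m|\ell\delta<\tau$. The \emph{$m$-shear} of $(M,\alpha)$ in $B$ is obtained by removing $K=\{|t|\le\tau,\ |w|\le\delta\}$ and inserting
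\[ K'=\{-\tau\le t\le\tau+T(w),\ |w|\le\delta\} \]
with the form $dt+w\,ds$. We glue by the identity near the faces $t=-\tau$ and $|w|=\delta$, and by $\Phi$ near the remaining face.
\end{definition}

The result is a smooth manifold with a smooth contact form. A Reeb orbit which enters $K'$ at $(-\tau,s,w)$ leaves it at the point $(\tau,s+H(w),w)$ of $B$, after a time less than $3\tau$.

\begin{lem}\label{surgery}
For $m\neq0$, the $m$-shear is contact $(-1/m)$-surgery on the core of $B$. For $m>0$, it is therefore Legendrian surgery on $m$ Legendrian push-offs of the core.
\end{lem}
\begin{proof}
Let $N\subset B$ be a slightly larger copy of $K$ with rounded corners. Its boundary is transverse to the contact vector field $t\d_t+w\d_w$, with two dividing curves $\{t=0\}$. So $N$ is a standard neighbourhood of the core. The shear replaces $N$ by a solid torus which embeds in $J^1S^1$, and is therefore tight.

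The contact orientation is $dt\wedge dw\wedge ds$. Hence the contact longitude $l$ in the direction $\d_s$ goes with the meridian $\mu$ which is counter-clockwise in the $(t,w)$-plane. Along the face $t=\tau$, the curve $\mu$ runs in the direction of increasing $w$, and $H$ changes by $-m\ell$. The boundary of a disk $\{s=\mathrm{const}\}$ in $K'$ is thus $\mu-ml$. This is the definition of contact $(-1/m)$-surgery. For its uniqueness and its description by push-offs, see \cite{DG}.
\end{proof}

\subsection{A criterion for hyperbolicity}

By a \emph{Lyapunov form} for $\alpha$ we mean a smooth quadratic form $Q$ on $\ker\alpha$ whose derivative along the linearised Reeb flow is positive definite.

For example, consider the geodesic flow of a surface of curvature $\kappa<0$. A vector in the contact plane corresponds to the initial data $(j,j')$ of a normal Jacobi field. Then $Q=jj'$ is a Lyapunov form, since its derivative is $j'^2-\kappa j^2$.

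In a flow box, we describe a vector in $\ker\alpha$ by its components $(\sigma,\nu)=(ds,dw)$. These are constant along the flow. We say that a shear is \emph{compatible} with $Q$ if
\begin{equation}\label{compatible}
Q_{(\tau,\,s+H(w),\,w)}\big(\sigma+H'(w)\nu,\ \nu\big)\ \ge\ Q_{(-\tau,\,s,\,w)}(\sigma,\nu)
\end{equation}
for all $s,\sigma,\nu$ and all $|w|\le\delta$.

\begin{lem}\label{criterion}
Let $M$ be closed and let $Q$ be a Lyapunov form for $\alpha$. After shears compatible with $Q$ in finitely many disjoint flow boxes, the Reeb flow is Anosov.
\end{lem}
\begin{proof}
We use Selgrade's theorem \cite{Se}: if a linear flow on a vector bundle over a compact chain recurrent base has no non-zero bounded orbit, then the bundle splits into a uniformly contracted and a uniformly expanded invariant subbundle. A Reeb flow preserves volume, so it is chain recurrent. It remains to show that a bounded orbit $u(t)$ of the new linearised flow on the contact planes is zero.

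Let $S\subset\R$ be the complement of the open time intervals during which the underlying orbit crosses one of the inserted pieces $K'$. The function $Q(u(t))$ is defined and bounded on $S$. On the intervals of $S$, its derivative is at least $c|u(t)|^2$ for a constant $c>0$. By (\ref{compatible}), it does not decrease across the gaps of $S$. Hence $\int_S|u|^2\,dt<\infty$.

Every gap has finite length and is flanked by intervals of $S$ of length at least $\tau$. So $S$ has infinite measure in both directions, and $u(t_k)\to0$ along sequences $t_k\to\pm\infty$ in $S$. The monotone function $Q(u(t))$ then vanishes identically on $S$, which forces $u=0$.
\end{proof}

\section{Boundaries of plumbings}\label{plumbings}

All orbifolds in this section are $2$-dimensional and have only cone points as singularities. For such an orbifold $O$, the space $S^*O$ of cotangent rays is a contact $3$-manifold.

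\subsection{Invariant collars and caps}

The following lemma goes back to Lutz \cite{Lu}.

\begin{lem}\label{lutz}
Let $P$ be a principal circle bundle over a compact connected surface with non-empty boundary, and let $\d_x$ generate the action. Let $\alpha_0,\alpha_1$ be invariant contact forms which define the same cooriented contact structure near $\d P$. Suppose that the functions $u_i=\alpha_i(\d_x)$ have the same zero set, and the same sign elsewhere. Then the two contact structures are isotopic relative to a neighbourhood of $\d P$.
\end{lem}
\begin{proof}
Choose a connection form $\theta$. An invariant form can be written as $\alpha=u\theta+\beta$, with $u$ and $\beta$ on the base, and
\[ \alpha\wedge d\alpha=\theta\wedge\big(u^2d\theta+u\,d\beta+\beta\wedge du\big). \]
So zero is a regular value of $u_0$ and $u_1$, and $u_0/u_1$ extends to a smooth positive function. After multiplying $\alpha_1$ by this function, we have $u_0=u_1$ everywhere and $\alpha_0=\alpha_1$ near $\d P$. The displayed expression is affine in $\beta$. Hence the segment from $\alpha_0$ to $\alpha_1$ consists of contact forms, and Gray's theorem applies.
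\end{proof}

Let $Z=[0,1]\times S^1$, with coordinates $(y,x)$. On $S^*Z$ we use the coordinates $(y,x,\varphi)$, where $\varphi$ is the angle from $dy$ towards $dx$ in a rotationally symmetric metric. The choice of this metric plays no role below. Rotation in $x$ preserves the contact form, and $u=\alpha(\d_x)$ has the sign of $\sin\varphi$.

\begin{definition}
A \emph{collar} is a principal circle bundle $P$ over an annulus, with an invariant contact form for which $\{u=0\}$ consists of two arcs joining the two boundary circles. It comes with equivariant contactomorphisms from neighbourhoods of its boundary tori to neighbourhoods of the ends $y=0$ and $y=1$ of $S^*Z$.

Choose an equivariant map $\tilde x:P\to S^1$. On the end $y=i$, the difference $\tilde x-x$ is a circle-valued function of $\varphi$, of some degree $k_i$. The \emph{twist} of the collar is $k_1-k_0$.

A \emph{cap} is defined in the same way over a disk. Here $\{u=0\}$ is a single arc, the boundary is identified with the end $y=1$, and the twist is $k_1$.
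\end{definition}

The twist does not depend on $\tilde x$, and it is additive under stacking. The twist of a collar is unchanged by the reflection $x\mapsto-x$, which reverses both $\tilde x$ and $\varphi$. It is also unchanged by $y\mapsto1-y$, which exchanges the ends and sends $\varphi$ to $\pi-\varphi$.

\begin{lem}\label{twist}
Two collars, or two caps, with the same twist are contactomorphic relative to the boundary.
\end{lem}
\begin{proof}
The contact form orients the base. The arcs $\{u=0\}$ cut it into two disks, on which $u$ has opposite signs. So the given identification near the boundary extends to a diffeomorphism of the bases which preserves the sign of $u$. In the trivialisations $\tilde x$, a lift of this diffeomorphism is a map from the base to $S^1$, prescribed near the boundary. Such a map exists precisely when the twists agree. Now apply Lem.~(\ref{lutz}).
\end{proof}

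\begin{example}\label{cone}
Let $D\subset\R^2$ be a round disk and $n\ge1$. The group $SO(2)/\Z_n$ acts freely on $S^*(D/\Z_n)$, with quotient a disk. The function $u$ is a multiple of the angular momentum $q\times p$, which vanishes along a diameter of the quotient. At the boundary, $x=n\arg q$ and $\varphi=\arg p-\arg q$. Taking $\tilde x=n\arg p$, we see that $S^*(D/\Z_n)$ is a cap of twist $n$.
\end{example}

The next lemma produces collars of every twist, and it contains the dynamical part of the proof of Thm.~(\ref{mainthm}). Let $Z_\ell=[0,2]\times\R/\ell\Z$, with the hyperbolic metric $dy^2+\cosh^2y\,dx^2$.

\begin{lem}\label{short}
Let $m\in\Z$. If $\ell$ is small enough, there is a flow box in the interior of $S^*Z_\ell$ in which the $m$-shear is defined, is compatible with $Q=jj'$, and turns $S^*Z_\ell$ into a collar of twist $m$. Its core is a conormal lift of the circle $y=1$.
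\end{lem}
\begin{proof}
The contact form is $\cos\varphi\,dy+w\,dx$, where $w=\cosh y\sin\varphi$ is constant along geodesics. It restricts to $w\,dx$ on the annulus
\[ A=\{y=1,\ \cos\varphi>0,\ |w|<1\}. \]
On a geodesic with $|w|<1$, the function $\dot y=\cos\varphi$ never vanishes. So flowing $A$ for times $|t|<1$ gives an embedded flow box in $\{0<y<2\}$. It has $\tau=\delta=1/2$, and $s$ is the value of $x$ on $A$. The shear is defined as soon as $|m|\ell<1$.

In the coordinates $(t,s,w)$, the form $Q$ depends neither on $s$ nor on $\ell$. The difference between its values at $t=1/2$ and at $t=-1/2$ is positive definite, uniformly for $|w|\le1/2$. Since $\max|H'|=O(\ell)$, the inequality (\ref{compatible}) holds for small $\ell$.

The shear is equivariant under rotation, and $u=w$ on $K'$, so the result is a collar. To find its twist, take an equivariant map $\tilde x_0:S^*Z_\ell\to\R/\ell\Z$ which equals $s$ near $K$. On the new manifold, put $\tilde x=s$ on $K'$. Put $\tilde x=\tilde x_0-H(w)$ on the trajectories running from $K'$ to the end $y=2$, and $\tilde x=\tilde x_0$ elsewhere. This map is continuous and equivariant. As $\varphi$ crosses $(-\pi/2,\pi/2)$ at the end $y=2$, the function $-H(w)$ goes from $0$ to $m\ell$. So the twist changes from $0$ to $m$.
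\end{proof}

Let $O$ be a closed connected orbifold. Let $c_1,\ldots,c_k$ be disjoint two-sided simple closed curves which miss the cone points, and let $\m=(m_1,\ldots,m_k)\in\Z^k$. We write $Y(O,\m)$ for the contact manifold obtained from $S^*O$ by replacing the part over an annular neighbourhood of each $c_i$ with a collar of twist $m_i$.

This is well defined by Lem.~(\ref{twist}). Indeed, annular neighbourhoods are unique up to isotopy and reflections, and diffeomorphisms of $O$ lift to contactomorphisms. By Lem.~(\ref{surgery}) and Lem.~(\ref{short}), if all $m_i\ge0$ then $Y(O,\m)$ is Legendrian surgery on $m_i$ parallel conormal lifts of each $c_i$.

\subsection{The orbifold associated to a plumbing}

We now smooth the double points of the union of the zero sections. The idea that a double point can be traded for a Lagrangian disk attached along the neck is familiar (cf. \cite{STW}). We verify its effect on the contact boundary directly.

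Call a vertex $v$ a \emph{node} unless $\Sigma_v$ is a sphere and $v$ has valence at most two. If there is no such vertex, then $\Gamma$ is a path or a cycle of spheres. In that case we declare an end of the path, or any one vertex of the cycle, to be the only node.

The rest of $\Gamma$ consists of chains of two kinds. A \emph{bridge} joins two nodes, possibly equal, and has $m\ge1$ edges. A \emph{leg} joins a node to a sphere of valence one which is not a node, and has $n-1\ge1$ edges.

For a node $v$, let $O_v$ be the orbifold obtained from $\Sigma_v$ by introducing a cone point of order $n$ for each leg at $v$, and removing an open disk for each end of a bridge at $v$. Join the boundary circles by one annulus for each bridge, identifying angular coordinates through (\ref{swap}). This gives a closed connected orbifold $O_\Gamma$. Let the $c_i$ be the cores of these annuli, and let $m_i$ be the number of edges of the corresponding bridge.

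\begin{prop}\label{presentation}
$(Y_\Gamma,\xi_\Gamma)$ is contactomorphic to $Y(O_\Gamma,\m)$.
\end{prop}
\begin{proof}
The manifold $Y_\Gamma$ is the union of the bundles $S^*\Sigma_v$ over the complements of the charts, and of one neck for each edge. A neck has the form $\{(q,p):(|q|,|p|)\in C\}$, where $C$ is an arc in the open quadrant from $(1/10,2)$ to $(2,1/10)$. The diagonal action of $SO(2)$ is free and preserves $\lambda$, and
\[ u=q\times p=|q||p|\sin\varphi, \qquad \varphi=\arg p-\arg q. \]

At the end $|q|=2$, let $y$ increase with $|q|$ and put $x=\arg q$. The angle of the covector $p$ is then $\varphi$. At the end $|p|=2$, the base point is $q'=p$ and the covector is $p'=-q$. Here let $y$ decrease with $|q'|$ and put $x=\arg q'$. The components of $p'$ along $\d_y$ and $\d_x$ are positive multiples of $q\cdot p$ and $q\times p$, so its angle is again $\varphi$. For $\tilde x=\arg p$ we get $k_0=0$ and $k_1=1$. Thus every neck is a collar of twist $1$.

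A sphere of valence two contributes a collar of twist $0$. A sphere of valence one contributes a cap of twist $1$, by Ex.~(\ref{cone}). Hence a bridge with $m$ edges is a collar of twist $m$, and a leg with $n-1$ edges is a cap of twist $n$. By Lem.~(\ref{twist}) and Ex.~(\ref{cone}), this cap may be replaced by $S^*(D/\Z_n)$.
\end{proof}

Suppose that there is a bridge. Then every $O_v$ has non-empty boundary, and the definition of a node gives $\chi(O_v)\le0$ for the orbifold Euler characteristic. Equality holds only in the following cases:
\begin{itemize}
\item $O_v$ is a M\"obius band without cone points,
\item $O_v$ is a disk with two cone points of order two,
\item $O_v$ is an annulus without cone points, and $\Gamma$ is a cycle of spheres.
\end{itemize}
We call the orbifolds in the first two cases \emph{flat ends}.

\begin{lem}\label{wild}
The plumbing is wild if and only if $\chi(O_\Gamma)<0$.
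\end{lem}
\begin{proof}
Along a leg with $n-1$ edges, let $d_0,\ldots,d_{n-1}$ be the coordinates of $d$, starting from the node, and put $d_n=0$. Expanding the squares shows that
\[ \q_\Gamma(d)=\sum_{\text{nodes}}\chi(O_v)\,d_v^2+\sum_{a\text{ in a bridge}}\big(d_{s(a)}-d_{t(a)}\big)^2+\sum_{\text{legs}}\ \sum_{i=1}^{n}\Big(d_{i-1}-d_i-\frac{d_0}{n}\Big)^2. \]
Take $d=1$ on the nodes and bridges, and $d_i=1-i/n$ on the legs. Then all the squares vanish, and $\q_\Gamma(d)=\sum_v\chi(O_v)=\chi(O_\Gamma)$. This proves one direction.

Conversely, suppose that $\chi(O_\Gamma)\ge0$. If there is no bridge, there is only one node. If there is a bridge, every $\chi(O_v)$ is zero. In both cases the formula gives $\q_\Gamma\ge0$.
\end{proof}

\subsection{Construction of the contact form}

\begin{prop}\label{anosov}
Suppose that $\chi(O)<0$. Suppose also that every piece obtained by cutting $O$ along the $c_i$ either has negative Euler characteristic or is a flat end. Then $Y(O,\m)$ is Anosov for every $\m\in\Z^k$.
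\end{prop}
\begin{proof}
We construct a negatively curved metric on $O$ in which the $c_i$ have disjoint neighbourhoods isometric to $Z_\ell$, with $\ell$ arbitrarily small.

Give the interior of each piece with $\chi<0$ a complete hyperbolic metric of finite area \cite[Ch. 13]{Th1}. Choose disjoint cusp neighbourhoods, all of the form
\[ dy^2+a^2e^{2y}d\theta^2, \qquad y\le0,\quad \theta\in\R/\Z, \]
with the same constant $a>0$. Let $\eta$ be a cut-off function which equals $1$ for $y\le-1$ and $0$ near $y=0$. Replace $ae^y$ by
\[ f(y)=a\big(e^y+\varepsilon^2\eta(y)e^{-y}\big). \]
For small $\varepsilon$, the curvature $-f''/f$ is negative. For $y\le-1$ we have $f=\ell\cosh(y-\log\varepsilon)$, where $\ell=2a\varepsilon$. Cut off each cusp along the closed geodesic $y=\log\varepsilon$. After translating $y$ and putting $x=\ell\theta$, each boundary circle has a neighbourhood isometric to $Z_\ell$, in which it is the circle $y=0$.

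If both sides of $c_i$ have $\chi<0$, glue the corresponding boundary circles by an isometry in the prescribed isotopy class. Otherwise exactly one side is a flat end, because $O$ is connected and $\chi(O)<0$. In that case, close up the boundary circle on the other side by taking the quotient of the cylinder $\{|y|\le2\}$ by
\[ (y,x)\mapsto(-y,\,x+\ell/2) \qquad\text{or}\qquad (y,x)\mapsto(-y,-x). \]
The first choice attaches a M\"obius band, and the second a disk with two cone points of order two. We obtain a smooth negatively curved metric on $O$, and we may take each $c_i$ to be the circle $y=1$ in an adjacent copy of $Z_\ell$.

The geodesic flow on the closed manifold $S^*O$ has the Lyapunov form $jj'$. For small $\ell$, Lem.~(\ref{short}) gives compatible shears in disjoint flow boxes which produce $Y(O,\m)$. The result follows from Lem.~(\ref{criterion}).
\end{proof}

\noindent {\it Proof of Thm.~(\ref{mainthm})}: Suppose that the plumbing is wild. By Lem.~(\ref{wild}) and the list preceding it, $O_\Gamma$ satisfies the hypotheses of Prop.~(\ref{anosov}). So $\xi_\Gamma$ is Anosov by Prop.~(\ref{presentation}).

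Suppose now that $\chi(O_\Gamma)\ge0$. The fundamental group of a closed $3$-manifold with an Anosov flow has exponential growth \cite{PT}. It therefore suffices to show that $\pi_1(Y_\Gamma)$ is virtually nilpotent.

If there is no bridge, then $Y_\Gamma=S^*O_\Gamma$. Its fundamental group has a cyclic normal subgroup with virtually abelian quotient $\pi_1^{\mathrm{orb}}(O_\Gamma)$, so it is virtually nilpotent.

If there is a bridge, then every $\chi(O_v)$ is zero. So $O_\Gamma$ is an annulus with its ends joined, or the union of two flat ends. It is thus the quotient of $\R\times S^1$ by an infinite cyclic or infinite dihedral group $\Delta$ of maps
\[ (y,x)\mapsto(\pm y+y_0,\ \pm x+x_0), \]
and the curve $c_1$ lifts to circles $\{y=\mathrm{const}\}$. Hence $Y_\Gamma$ is the quotient of a principal circle bundle over an open annulus by a free action of $\Delta$ which permutes the fibres. The subgroup generated by the fibre, and the fundamental group $\Z^2$ of this bundle, are both normal in $\pi_1(Y_\Gamma)$, and the latter has quotient $\Delta$. So $\pi_1(Y_\Gamma)$ is supersolvable, and in particular virtually nilpotent.
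\qed

\subsection{Stein fillings}

Call a plumbing \emph{positive} if the $\Sigma_v$ can be oriented so that, at each edge, exactly one of the two charts preserves orientation. Equivalently, all intersections of the oriented zero sections are positive. Every plumbing of orientable surfaces along a tree is positive.

\begin{prop}\label{conj}
For a positive plumbing, $\xi_\Gamma$ is isotopic to the same plane field with the opposite coorientation. Every Stein filling of $(Y_\Gamma,\xi_\Gamma)$ has $c_1=0$.
\end{prop}
\begin{proof}
On each disk bundle, let $\lambda_\theta$ be the pull-back of $\lambda$ by the fibrewise rotation through the angle $\theta$. Near a plumbing point, in the orientation-preserving chart,
\[ 2\lambda_\theta=R_\theta p\cdot dq-q\cdot R_\theta\,dp=p\cdot R_{-\theta}\,dq-R_{-\theta}q\cdot dp, \]
where $R_\theta\in SO(2)$. The last expression is the pull-back of $2\lambda$ under rotation of $p'=-q$ through $-\theta$. This is the rotation through $\theta$ for the orientation of the other surface. So the forms $\lambda_\theta$ agree on the overlaps.

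The rounded corners are invariant under both rotations. Hence $\lambda_\theta$, for $0\le\theta\le\pi$, restricts to a path of contact forms on $Y_\Gamma$ from $\lambda$ to $-\lambda$. Gray's theorem gives the isotopy.

By \cite[Thm. 1.2]{LM}, two Stein structures on a compact $4$-manifold which induce isotopic contact structures have isomorphic $\mathrm{Spin}^c$ structures. Apply this to a Stein structure $J$ and to $-J$. Their $\mathrm{Spin}^c$ structures are conjugate, so they differ by $c_1(J)$, which must vanish.
\end{proof}

\begin{cor}\label{onecurve}
Let $c$ be an essential simple closed curve on a closed oriented surface $\Sigma$ of genus at least two. The Anosov contact manifold $Y(\Sigma,m)$ is Stein fillable if and only if $m\ge0$.
\end{cor}
\begin{proof}
For $m\ge0$, it is obtained from $S^*\Sigma$ by Legendrian surgery.

Suppose that $m<0$ and that a Stein filling exists. Attach Weinstein handles along $|m|$ conormal lifts of curves parallel to $c$. Since twists add, we obtain a Stein filling $W$ of $S^*\Sigma$ in which a lift of $c$ is null-homotopic. By \cite{SV}, $W$ is s-cobordant to the disk cotangent bundle, so $\pi_1(W)\cong\pi_1(\Sigma)$. The surjection $\pi_1(S^*\Sigma)\to\pi_1(W)$ kills the fibre, which is central. It therefore induces a surjective endomorphism of $\pi_1(\Sigma)$ which kills $c$. This is impossible, because surface groups are Hopfian.
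\end{proof}

\section{Stein domains with hyperbolic boundary}\label{hyperbolic}

Let $\Sigma$ be a closed oriented hyperbolic surface and let $M=S^*\Sigma$, which we identify with the unit tangent bundle. Write $\alpha$ for the canonical contact form, $V$ for the vector field which rotates the fibres, and $h\in\pi_1(M)$ for the class of a fibre. In this section we shear along closed orbits of a small perturbation of $V$.

\subsection{Links which are almost tangent to the fibres}

We call an element of a group \emph{primitive} if it is not a proper power.

\begin{lem}\label{orbits}
Let $\gamma_1,\ldots,\gamma_r$ be non-trivial elements of $\pi_1(\Sigma)$. There are vector fields $V'$, arbitrarily $C^\infty$-close to $V$, with closed orbits $\Lambda_1,\ldots,\Lambda_r$ such that
\begin{itemize}
\item the projection of $\Lambda_i$ is freely homotopic to $\gamma_i$,
\item the class of $\Lambda_i$ in $\pi_1(M)$ is primitive,
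\item for $i\ne j$, the unoriented knots $\Lambda_i$ and $\Lambda_j$ are not freely homotopic.
\end{itemize}
\end{lem}
\begin{proof}
Take a self-indexing Morse function on $\Sigma$, and let $U$ be its Hamiltonian vector field. The level set containing the saddles is a $4$-valent graph whose complement is a union of disks. The field $U$ orients its edges, and the boundary of each disk is a directed cycle. So an edge traversed backwards is homotopic to a directed path. It follows that every $\gamma_i$ is freely homotopic to a closed directed path.

Let $\widetilde U$ be the horizontal lift of $U$, and consider $V+\varepsilon\widetilde U$ for small $\varepsilon>0$. The fibres over the saddles are hyperbolic closed orbits, and the annulus over each edge consists of orbits connecting them. Choose one such orbit over each edge, and a small disk transverse to it. Compose the holonomy through this disk with a small compactly supported rotation about the chosen orbit. After this $C^\infty$-small perturbation, the chosen orbits are transverse intersections of unstable and stable manifolds. Call the resulting field $V'$.

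The closed orbits over the saddles and the chosen connecting orbits form a hyperbolic set. Apply the shadowing theorem \cite[Ch. 18]{KH} to this set. Every closed directed path is then followed by closed orbits of $V'$, and the number of turns made near each saddle can be any sufficiently large integer. One extra turn multiplies the class in $\pi_1(M)$ by $h$.

Write $\gamma_i=\gamma^k$ with $\gamma$ primitive, and lift $\gamma$ to $\tilde\gamma\in\pi_1(M)$. We obtain closed orbits in the classes $\tilde\gamma^kh^p$ for all large primes $p$. Any root of such an element, and any element conjugating one of them to another, projects to the centraliser $\langle\gamma\rangle$ of $\gamma_i$. It therefore lies in $\langle\tilde\gamma,h\rangle\cong\Z^2$. So for $p>k$ these elements are primitive and pairwise non-conjugate. We can now choose the $\Lambda_i$ one after another.
\end{proof}

The next lemma is an analogue of the hyperbolicity of the complement of the lift of a filling geodesic, which is proved in \cite{FH} following Calegari.

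\begin{lem}\label{complement}
Suppose that every complete geodesic in $\Sigma$ crosses the geodesic representative of some $\gamma_i$ transversely. If $V'$ is close enough to $V$, then the complement of $\Lambda=\bigcup_i\Lambda_i$ in $M$ is hyperbolic.
\end{lem}
\begin{proof}
Let $\widetilde M$ be the universal cover of $M$. Let $e:\widetilde M\to\R$ be a lift of the map which sends a unit vector to the forward endpoint of its geodesic in $\d\mathbb{H}^2=\R/\Z$. Its level sets are planes, and $\pi_1(M)$ permutes them.

The function $e$ increases along $V$, by $2$ after two turns around a fibre. Since $M$ is compact, $e$ also increases along any nearby field $V'$, by more than $1$ in the same time. So every orbit of $V'$ in $\widetilde M$ meets every level set exactly once. This has two consequences.
\begin{itemize}
\item[(a)] The preimage of $M\setminus\Lambda$ in $\widetilde M$ is the product of $\R$ with the complement of an infinite closed discrete subset of the plane. Hence the kernel $F$ of $\pi_1(M\setminus\Lambda)\to\pi_1(M)$ is a non-abelian free group.
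\item[(b)] Let $\widehat M_i$ be the cover of $M$ corresponding to $\pi_1(\Lambda_i)$, and $\widehat\Lambda_i$ the preferred closed lift of $\Lambda_i$. Then $\widehat M_i$ is an oriented plane bundle over a circle, with $\widehat\Lambda_i$ as a section. Hence $\pi_1(\widehat M_i\setminus\widehat\Lambda_i)\cong\Z^2$.
\end{itemize}

By Thurston's theorem \cite{Th2}, it suffices to show that the exterior of $\Lambda$ is irreducible, atoroidal and not Seifert fibred. It is irreducible because $M$ is irreducible and no $\Lambda_i$ is null-homotopic.

Let $P$ be an incompressible torus in the exterior. Suppose that $P$ is incompressible in $M$. Then it is isotopic in $M$ to the preimage of a simple closed geodesic $c$. Every $\gamma_i$ can therefore be homotoped off $c$, which contradicts the hypothesis. So $P$ is compressible in $M$, and it either lies in a ball or bounds a solid torus. In the first case $F$ would contain $\Z^2$, contrary to (a).

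Thus $P$ bounds a solid torus $N$, which must contain a component $\Lambda_i$. Every component in $N$ generates $\pi_1(N)$, since its class is primitive. By the last property in Lem.~(\ref{orbits}), $\Lambda_i$ is the only one. Lift $N$ homeomorphically to a neighbourhood $\widehat N$ of $\widehat\Lambda_i$. The winding number of $\Lambda_i$ in $N$ is one, so the map
\[ H_1(\d\widehat N)\to H_1(\widehat M_i\setminus\widehat\Lambda_i) \]
is an isomorphism. In particular, $\d\widehat N$ is $\pi_1$-injective on both sides. By van Kampen's theorem and (b), the group $\pi_1(N\setminus\Lambda_i)$ embeds in $\Z^2$. The region between $P$ and $\Lambda_i$ is irreducible, so it is a product. Hence $P$ is boundary parallel.

Finally, suppose that the exterior is Seifert fibred. The fibre generates an infinite cyclic normal subgroup, which by (a) is not contained in $F$. So the fibre is not a meridian, and the fibration extends over $M$ with $\Lambda_1$ as a fibre. A non-zero power of $\gamma_1$ then generates a normal subgroup of $\pi_1(\Sigma)$, which is impossible.
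\end{proof}

\subsection{Legendrian surgery on these links}

Let $\beta$ be a $1$-form on $M$ with $\beta(V)=1$, and put
\[ \alpha'=\alpha-\frac{\alpha(V')}{\beta(V')}\,\beta. \]
For $V'$ close to $V$, this is a contact form $C^\infty$-close to $\alpha$, and $\ker\alpha'$ is isotopic to $\ker\alpha$. Since $\alpha'(V')=0$, the link $\Lambda$ is Legendrian for $\alpha'$.

\begin{lem}\label{vertical}
Let $V'$ be close enough to $V$. Then, for every $n\ge1$, contact $(-1/n)$-surgery on all the components of $\Lambda$ gives an Anosov contact structure.
\end{lem}
\begin{proof}
Let $E$ be the horizontal unit vector field in $\ker\alpha$ with $d\alpha(V,E)=1$. The Lyapunov form of the geodesic flow is $Q(jE+j'V)=jj'$. Project $E$ to $\ker\alpha'$ along the Reeb field of $\alpha'$, and rescale it to a field $E'$ with $d\alpha'(V',E')=1$. Define
\[ Q'(jE'+j'V')=jj'. \]
Having a positive definite derivative is an open condition. So $Q'$ is a Lyapunov form for $\alpha'$ when $V'$ is close to $V$.

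Parametrise a component $\Lambda_i$ by $s\in\R/\ell\Z$, with velocity $V'$. Flowing it along $E'$ for a short time $z$ gives an annulus transverse to the Reeb field. Since $E'$ is Legendrian, $\alpha'$ restricts to this annulus as $w(s,z)\,ds$. Along $\Lambda_i$ we have $w=0$ and $\d_zw=d\alpha'(E',V')=-1$. Thus $(s,w)$ are coordinates on a smaller annulus, and along $\Lambda_i$ we have $\d_s=V'$ and $\d_w=-E'$.

The Reeb flow extends these annuli to disjoint flow boxes, in which
\[ Q'_{(0,s,0)}(\sigma,\nu)=-\sigma\nu. \]
The forms $Q'_{(\tau,s,0)}+\sigma\nu$ and $-\sigma\nu-Q'_{(-\tau,s,0)}$ are then positive definite. Keep $\tau$ fixed, and shrink $\delta$ until $n\ell\delta<\tau$ and
\[ Q'_{(\tau,s,w)}(\sigma,\nu)\ \ge\ -\sigma\nu\ \ge\ Q'_{(-\tau,s,w)}(\sigma,\nu) \]
for all $s$ and all $|w|\le\delta$. For the $n$-shear we have $H'\le0$. Therefore
\begin{align*}
Q'_{(\tau,\,s+H(w),\,w)}\big(\sigma+H'(w)\nu,\ \nu\big) &\ge -\sigma\nu-H'(w)\nu^2 \\
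&\ge -\sigma\nu \ \ge\ Q'_{(-\tau,s,w)}(\sigma,\nu).
\end{align*}
So the shears are compatible with $Q'$. We conclude by Lem.~(\ref{surgery}) and Lem.~(\ref{criterion}).
\end{proof}

\noindent {\it Proof of Thm.~(\ref{hypthm})}: The fundamental group of a surface of genus $g$ maps onto the free group of rank $g$. So for some $\Sigma$ of genus at least two, there is a surjection $\pi_1(\Sigma)\to G$ with non-trivial kernel $\mathcal{N}$. Since $G$ is finitely presented, $\mathcal{N}$ is normally generated by finitely many non-trivial elements $\gamma_i$.

As $\mathcal{N}$ is normal, its limit set is the whole circle $\d\mathbb{H}^2$. The pairs of endpoints of the axes of its elements are therefore dense in $\d\mathbb{H}^2\times\d\mathbb{H}^2$. Hence the geodesic through any point of $M$ crosses one of these axes transversely. This is an open condition on the point, and $M$ is compact. After adding finitely many elements of $\mathcal{N}$ to the list $\gamma_1,\ldots,\gamma_r$, we may assume that the hypothesis of Lem.~(\ref{complement}) holds.

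Choose $V'$ and $\Lambda$ by Lem.~(\ref{orbits}), with $V'$ so close to $V$ that Lem.~(\ref{complement}) and Lem.~(\ref{vertical}) apply. Identify $(M,\ker\alpha')$ with the boundary of the disk cotangent bundle of $\Sigma$ by Gray's theorem. Attach Weinstein handles along $n$ Legendrian push-offs of each $\Lambda_i$. The result $W_n$ has a Stein structure inducing the surgered contact structure \cite{CE}, and
\[ \pi_1(W_n)=\pi_1(\Sigma)/\mathcal{N}\cong G. \]

The boundary of $W_n$ is contact $(-1/n)$-surgery on $\Lambda$, so it is Anosov by Lem.~(\ref{vertical}). It is a Dehn filling of the hyperbolic manifold $M\setminus\Lambda$, and the slopes leave every finite set as $n\to\infty$. By the hyperbolic Dehn surgery theorem \cite{Th1}, $\d W_n$ is hyperbolic for all large $n$.
\qed

\begin{rmk}\label{signs}
Along the conormal lift of a geodesic, the form $jj'$ is $+\sigma\nu$ rather than $-\sigma\nu$. There, the argument of Lem.~(\ref{vertical}) applies to the shears with $m<0$, that is, to contact $(+1/|m|)$-surgery. For a simple geodesic, Cor.~(\ref{onecurve}) shows that these surgeries destroy Stein fillability. This is why the Legendrian surgeries in Section \ref{plumbings} need the short geodesics of Lem.~(\ref{short}), whereas those in this section can be made in thin boxes.
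\end{rmk}

\end{document}
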